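\documentclass[leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\H{{\cal H}}
\def\cH{\check H}
\def\e{\epsilon}
\def\d{\delta}
\def\bs{\backslash}
\def\tor{G_{\rm tor}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}
\begin{document}

\begin{center}{\Large\textbf{Limits of topological minimal sets:\\ the exact condition on the coefficient group}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{\large\textbf{Abstract.}}
We determine all abelian groups $G$ and all dimensions $0<d<n$ for which local Hausdorff limits of $d$-dimensional $G$-topological minimal sets in open subsets of $\R^n$ are $G$-topologically minimal. For $d=1$ and $d=n-1$ every group has this property. For the other dimensions we give a necessary and sufficient algebraic condition. It holds for all groups with bounded torsion and all compact groups, and it fails for $\Q/\Z$. When it fails, there is a counterexample in the unit ball. The positive part extends to almost minimal sets and varying domains, and has a version for varying groups.

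\section{Introduction}

Blow-up and compactness arguments are available for a class of minimizers only after one knows that the class is closed under limits. For the minimal sets of Almgren \cite{Al76}, which minimize Hausdorff measure among their Lipschitz deformations, this closure property is a theorem of David \cite{GD03}. It extends to almost minimal sets \cite{DJT}.

This article is about the same question for the topological minimal sets introduced by Liang \cite{topo}. Here the competitors are described by the homology of their complements, so the notion depends on a coefficient group.

\begin{defn}\label{def:top}
Let $0<d<n$, let $G$ be an abelian group, let $U\subset\R^n$ be open, and let $E,F$ be relatively closed in $U$. Let $B$ be an open ball with $\overline B\subset U$. We call $F$ a $G$-topological competitor for $E$ in $B$ when

$1^\circ$ $F\bs B=E\bs B$;

$2^\circ$ every $(n-d-1)$-cycle in $U\bs(B\cup E)$, with coefficients in $G$, which bounds in $U\bs F$ also bounds in $U\bs E$.

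\noindent A set $E$ of locally finite $\H^d$ measure is $G$-topologically minimal in $U$ when $\H^d(E\cap B)\le\H^d(F\cap B)$ for all such $B$ and $F$.
\end{defn}

Liang \cite[Theorem 3.1]{lim} proved that limits of reduced $G$-topological minimal sets are $G$-topologically minimal when $G$ is finitely generated. (A set is reduced if it is the support of its own measure.) To our knowledge this is the best result available, and it covers none of $\Q$, $\R$, $\R/\Z$. Existence theorems for homological and cohomological Plateau problems are known for general groups, see Fang \cite{Fa} and Harrison and Pugh \cite{HP}. There, however, the spanning condition is fixed in advance. In Definition \ref{def:top} it is dictated by the set itself, and a limit may have more competitors than the sets that approach it.

We show that finite generation can be weakened a great deal but cannot simply be dropped, and we find the exact condition. Denote by $\tor$ the torsion subgroup of $G$.

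\begin{defn}\label{def:adm}
An abelian group $G$ is admissible if it has the following two properties.

{\rm(A1)} If $G=\tor$, then $mG=0$ for some integer $m\ge1$.

{\rm(A2)} For each prime $p$ such that $G/\tor$ is $p$-divisible, there is an integer $l\ge0$ with $p^lG=p^{l+1}G$.
\end{defn}

\begin{thm}\label{thm:intro}
Let $0<d<n$ and let $G$ be an abelian group.

$1^\circ$ Suppose that $d=1$, or $d=n-1$, or $G$ is admissible. Then in any open set $U\subset\R^n$, every local Hausdorff limit of reduced $d$-dimensional $G$-topological minimal sets is $G$-topologically minimal.

$2^\circ$ In all other cases, the unit ball of $\R^n$ contains a convergent sequence of reduced $d$-dimensional $G$-topological minimal sets whose limit is not $G$-topologically minimal.
\end{thm}

Finitely generated groups, torsion-free groups, vector spaces over any field and compact groups are admissible. The groups $\Q/\Z$ and $\bigoplus_p\Z/p\Z$ are not (Remark \ref{rem:ex}). Part $1^\circ$ is contained in Theorem \ref{thm:main}, which treats almost minimal sets and lets the domains and the groups vary. Part $2^\circ$ is Theorem \ref{thm:counter}.

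Let us describe the proof. Suppose that $E_k\to E$, and that $F$ is a competitor for $E$ in a ball $B$. As in \cite{lim}, we graft $F$ into $E_k$ along the boundary of a slightly larger region $D$, and we reduce the topological condition to a statement about the cycles of a finite complex in $\partial D$. These cycles bound in $U\bs E$. We need them all to bound in \emph{one} compact subset of $U\bs E$, which $E_k$ will eventually avoid. For finitely generated $G$ it suffices to fill a finite set of generators.

For other groups we proceed in two steps. First we graft a whole neighborhood $N$ of $F\cap D$, so that only those cycles matter which bound in a fixed finite complex. Admissibility is exactly what is needed to fill these in a compact set (Section 4). Then we crush $N$ onto a set whose measure is nearly that of $F\cap D$, while controlling what happens to $E_k$ (Section 3).

In the counterexample (Section 5), the sets $E_k$ solve Plateau problems whose boundaries converge to a solenoid. Each $E_k$ is held in place by its boundary. If $G$ is not admissible, the solenoid no longer holds the limit.

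\section{Preliminaries}

\subsection{Basic notation and definitions}

The integers $0<d<n$ are fixed, and $q=n-d-1$. The Hausdorff measure $\H^d$ is normalized to agree with Lebesgue measure on $\R^d$. We write $A^\circ$ for the interior of $A$, and $A\Subset U$ when $\overline A$ is a compact subset of $U$. For an integer $m\ge0$ set $G[m]=\{g\in G:mg=0\}$, so that $G[0]=G$.

\begin{defn}[Limits]\label{def:lim}
Let $U$ and $U_k$ be open sets such that each compact subset of $U$ lies in $U_k$ for $k$ large. Let $E_k$ be closed in $U_k$ and $E$ closed in $U$. We say that $E_k$ converges to $E$ in $U$ if, for every compact $K\subset U$,
\[ \sup_{x\in E\cap K}{\rm dist}(x,E_k)+\sup_{x\in E_k\cap K}{\rm dist}(x,E)\longrightarrow0 .\]
\end{defn}

In particular, each compact subset of $U\bs E$ then lies in $U_k\bs E_k$ for $k$ large.

We use singular homology $H_*$ and \v Cech cohomology $\cH^*$, for which we refer to \cite{Sp}. For a compact set $X\subset S^n=\R^n\cup\{\infty\}$, Alexander duality identifies the reduced groups $\widetilde H_j(S^n\bs X;G)$ and $\cH^{n-j-1}(X;G)$, naturally with respect to inclusions.

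We shall also \emph{cut along spheres}. If $O\subset\R^n$ is open and $D$ is a closed ball, the hypersurface $O\cap\partial D$ has a two-sided collar in $O$. Hence the sets $O\cap D$ and $O\bs D^\circ$ have a Mayer--Vietoris sequence, and every cycle in $O$ is homologous to the sum of a chain in $O\cap D$ and a chain in $O\bs D^\circ$.

\begin{rem}\label{rem:ex}\rm
If $\tor$ has finite exponent, then $G$ is admissible. Indeed $p^l\tor=p^{l+1}\tor$ for $l$ large, so $G=pG+\tor$ implies $p^lG=p^{l+1}G$.

A compact Hausdorff abelian group is admissible. By Baire's theorem, an increasing sequence of closed subgroups that covers it is eventually constant. Apply this to $G[j!]$, $j\ge1$, for (A1), and to $pG+G[p^l]$, $l\ge1$, for (A2).

For any $G$, the group $G\oplus\Z$ is admissible, since both conditions are void. On the other hand, $\Q/\Z$ and $\bigoplus_p\Z/p\Z$ violate (A1), and $\Q\oplus\bigoplus_l\Z/p^l\Z$ violates (A2).
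\end{rem}

\subsection{Definition of almost minimal sets}

From now on we shorten ``$G$-topological competitor'' to ``$G$-competitor''. Observe that a $G$-competitor in $B$ for a $G$-competitor for $E$ in $B$ is a $G$-competitor for $E$ in $B$. A gauge is a nondecreasing, right continuous function $h:(0,\infty)\to[0,\infty]$ that tends to $0$ at $0$.

\begin{defn}
A relatively closed set $E\subset U$ of locally finite $\H^d$ measure is $(G,h)$-minimal in $U$ if
\be \H^d(E\cap B)\le\H^d(F\cap B)+h(r)r^d\label{eq:am}\ee
whenever $B=B(x,r)\Subset U$ and $F$ is a $G$-competitor for $E$ in $B$. It is reduced if $\H^d(E\cap B(x,r))>0$ for all $x\in E$ and $r>0$.
\end{defn}

Thus $G$-topological minimality is the case $h=0$. The next fact is essentially \cite[Proposition 2.19]{lim}. We give a proof because we shall apply it to sets with interior points.

\begin{lem}\label{lem:def}
Let $B\Subset U$ be an open ball. Let $\varphi:\R^n\to\R^n$ be continuous and equal to the identity outside a compact subset of $B$, with $\varphi(B)\subset B$. Then for every $G$ and every relatively closed $E\subset U$, the set $\varphi(E)$ is a $G$-competitor for $E$ in $B$.
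\end{lem}

\begin{proof}
Take a closed ball $D\subset B$ such that $\varphi(D)\subset D$ and $\varphi={\rm id}$ outside $D$. Set $X=E\cup(S^n\bs U)$, $X'=\varphi(E)\cup(S^n\bs U)$ and $Z=X\cup D=X'\cup D$. The inclusion of $X$ in $Z$ is homotopic, along segments, to $\varphi:X\to X'\subset Z$. So a class of $\cH^d(Z;G)$ that vanishes on $X'$ vanishes on $X$. By duality, a $q$-cycle in $U\bs(D\cup E)$ that bounds in $U\bs\varphi(E)$ bounds in $U\bs E$.
\end{proof}

\subsection{Regularity of almost minimal sets}

Let $E$ be $(G,h)$-minimal, let $\varphi$ be a Lipschitz map as in Lemma \ref{lem:def}, and put $W=\{x:\varphi(x)\ne x\}$. If $r$ is the radius of $B$, then \eqref{eq:am} gives
\[\H^d(E\cap W)\le\H^d(\varphi(E\cap W))+h(r)r^d.\]
So $E$ is locally a generalized Almgren quasiminimal set in the sense of \cite[Definition 2.10]{DJT}, with $M=1$ and with an error coefficient that is as small as we wish at small scales. Lemmas 2.15 and 3.3 of \cite{DJT}, which go back to \cite{DS00} and \cite{GD03}, therefore give the following.

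\begin{thm}[David]\label{thm:david}
Let $E_k$ be reduced and $(G_k,h_k)$-minimal in $U_k$, where $\limsup_kh_k\le h$ pointwise for some gauge $h$. Suppose that $E_k$ converges to $E$ in $U$. Then for each open $W\Subset U$ there are $C,r_0>0$ such that, for $k$ large,
\be C^{-1}r^d\le\H^d(E_k\cap B(x,r))\le Cr^d\quad\mbox{for }x\in E_k\cap W,\ 0<r<r_0.\label{eq:ar}\ee
Moreover,
\be \H^d(E\cap W)\le\liminf_{k\to\infty}\H^d(E_k\cap W).\label{eq:lsc}\ee
\end{thm}

It follows that the measures $\H^d|_{E_k}$ are locally uniformly bounded in $U$, and that $E$ has locally finite measure. Also $E$ is reduced. Indeed, a weak limit $\mu$ of a subsequence of these measures is carried by $E$ and satisfies bounds like \eqref{eq:ar} at points of $E$. The upper bound gives $\mu\le C'\H^d|_E$ locally, and the lower bound then shows that $E$ is reduced.

\subsection{A Federer--Fleming projection for neighborhoods}

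Let $e$ be an orthonormal basis of $\R^n$, with coordinates $x_1,\dots,x_n$. For $I\subset\{1,\dots,n\}$ let $\pi_I$ be the projection on the coordinates in $I$. For a Borel set $X$ put
\[ \Theta_e(X)=\sum_{|I|=d}\ \int_{\R^I}\#\big(X\cap\pi_I^{-1}(y)\big)\,dy .\]
This is additive in $X$, and by \cite[2.10.11]{Fe},
\be \Theta_e(X)\le\binom nd\H^d(X).\label{eq:theta}\ee
By a \emph{deformation in} an open set $\Omega$ we mean a Lipschitz map $\varphi:\R^n\to\R^n$ which is the identity outside a compact subset of $\Omega$ and satisfies $\varphi(\Omega)\subset\Omega$.

The following lemma is proved by averaging over the translates of a grid, as in the deformation theorem of Federer and Fleming \cite{FF}.

\begin{lem}\label{lem:ff}
Let $\Omega$ be open, $X\subset\Omega$ compact with $\H^d(X)<\infty$, and $e$ an orthonormal basis. Let $Z_k\subset\Omega$ be $\sigma$-compact sets with $\sup_k\H^d(Z_k)<\infty$. For every $\eta>0$ there are a deformation $\varphi$ in $\Omega$, with $|\varphi-{\rm id}|\le\eta$, and a compact neighborhood $N\subset\Omega$ of $X$, such that
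\[ \H^d(\varphi(N))+\liminf_k\H^d(\varphi(Z_k))\le\Theta_e(X)+C_0\liminf_k\H^d(Z_k)+\eta ,\]
where $C_0=6^nn^{d/2}$.
\end{lem}

\begin{proof}
Let $\chi:\R^n\to[0,1]$ be Lipschitz, with compact support in $\Omega$, and equal to $1$ near $X$. Choose $\d>0$ such that $\d\,{\rm Lip}\,\chi\le1$, and such that $\sqrt n\,\d$ is less than $\eta$ and less than the distance from the support of $\chi$ to $\R^n\bs\Omega$. For $s\in(0,1)$, to be chosen later, set
\[ J=(0,s\d)+\d\Z,\qquad u=s^{-1}1_J,\qquad\rho(t)=\int_0^tu .\]
The function $u$ is $\d$-periodic with mean $1$. We have $|\rho(t)-t|\le\d$ for all $t$, and $\rho(t)\in\d\Z$ for $t\notin J$. For $a\in Q=[0,\d)^n$ define
\[ \Phi_a(x)=\big(a_i+\rho(x_i-a_i)\big)_{1\le i\le n},\qquad \varphi_a(x)=x+\chi(x)(\Phi_a(x)-x).\]
Each $\varphi_a$ is a deformation in $\Omega$ that moves points by at most $\eta$. Below, means are taken over $a\in Q$.

\emph{Step 1.} We claim that for every Borel set $Z$,
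\be \H^d(\varphi_a(Z))\le\int_Zw_a\,d\H^d,\quad\mbox{where }w_a(x)=3^nn^{d/2}\prod_{i=1}^n(1+u(x_i-a_i)).\label{eq:w}\ee
Divide $\R^n$ into countably many boxes on each of which every $u(x_i-a_i)$ equals a constant $u_i$. Let $A$ be a subset of such a box, of diameter at most $r$. The $i$-th coordinate of $\varphi_a$ varies on $A$ by at most $r+u_ir+\d({\rm Lip}\,\chi)r\le(2+u_i)r$. So $\varphi_a(A)$ is covered by at most $\prod_i(3+u_i)$ cubes of diameter $\sqrt n\,r$. This gives \eqref{eq:w} for the part of $Z$ in one box, and we sum over the boxes. Note that for each $x$ the mean of $w_a(x)$ is $C_0$.

\emph{Step 2.} Call $a$ bad if for some $x\in X$ there are $d+1$ indices $i$ with $x_i-a_i\in\overline J$, and good otherwise. If $a$ is bad, then for some $I$ with $|I|=d+1$,
\[ \pi_I(a)\in\pi_I(X)-[0,s\d]^I+\d\Z^I .\]
The set $\pi_I(X)$ is compact and Lebesgue null in $\R^{d+1}$. Hence the proportion $\theta(s)$ of bad points in $Q$ tends to $0$ with $s$.

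Let $a$ be good. Then at all points $x$ near $X$, at most $d$ indices satisfy $x_i-a_i\in\overline J$. So $\varphi_a=\Phi_a$ maps a neighborhood of $X$ into the $d$-skeleton of the grid $a+\d\Z^n$, which has locally finite measure. When the closed $t$-neighborhoods $N_t$ of $X$ decrease to $X$, their images decrease to $\Phi_a(X)$. Therefore
\be \lim_{t\to0}\H^d(\varphi_a(N_t))=\H^d(\Phi_a(X)).\label{eq:nb}\ee

\emph{Step 3.} For good $a$, the set $\Phi_a(X)$ lies in countably many $d$-planes parallel to coordinate planes, so $\H^d(\Phi_a(X))\le\Theta_e(\Phi_a(X))$. Fix $I$ with $|I|=d$. The map $y\mapsto y'=(a_i+\rho(y_i-a_i))_{i\in I}$ is a bijection, with Jacobian $s^{-d}$, from $\prod_{i\in I}(a_i+J)$ onto a subset of full measure of $\R^I$. For such $y$ and $y'$, the equation $\pi_I(\Phi_a(x))=y'$ forces $\pi_I(x)=y$. Changing variables, we get
\be \H^d(\Phi_a(X))\le f(a):=\sum_{|I|=d}\int_{\R^I}\#\big(X\cap\pi_I^{-1}(y)\big)\prod_{i\in I}u(y_i-a_i)\,dy.\label{eq:f}\ee
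The mean of $f$ is $\Theta_e(X)$.

\emph{Step 4.} By the theorems of Fubini and Fatou, the nonnegative function $f(a)+\liminf_k\int_{Z_k}w_a\,d\H^d$ has mean at most $b=\Theta_e(X)+C_0\liminf_k\H^d(Z_k)$. So it is at most $b/(1-\theta(s))$ at some good $a$. Take $s$ so small that $b/(1-\theta(s))<b+\eta$. By \eqref{eq:w}, \eqref{eq:nb} and \eqref{eq:f}, the lemma holds with $\varphi=\varphi_a$ and $N=N_t$ for $t$ small.
\end{proof}

\section{The construction of competitors}

Here is the general form of the positive result.

\begin{thm}\label{thm:main}
Let $E_k$ be reduced $d$-dimensional $(G_k,h_k)$-minimal sets in open sets $U_k\subset\R^n$. Suppose that $E_k$ converges to $E$ in $U$, and that $\limsup_kh_k\le h$ pointwise for a gauge $h$. Then $E$ is reduced and $(G,h)$-minimal in $U$ in each of the following cases:

$1^\circ$ $G_k=G$ for all $k$, and $G$ is admissible;

$2^\circ$ $G_k=G$ for all $k$, $G$ is arbitrary, and either $d=1$, or $d=n-1$, or $H_{n-d-1}(U\bs E;\Z)$ is finitely generated;

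$3^\circ$ the $G_k$ are arbitrary, and $G=\prod_kG_k\big/\bigoplus_kG_k$.
\end{thm}

We first replace $\Theta_e(X)$ by $\H^d(X)$ in Lemma \ref{lem:ff}. The idea of using grids aligned with the set in order to lose almost no measure is that of Feuvrier's polyhedral approximation \cite{Feu}. For the removal of the unrectifiable part see also Pugh \cite{Pu}. What we need in addition is that a neighborhood is crushed, and that a sequence of other sets stays under control.

\begin{pro}\label{pro:crush}
Let $\Omega$ be open, $X\subset\Omega$ compact with $\H^d(X)<\infty$, and $\e>0$. Let $Z_k\subset\Omega$ be $\sigma$-compact sets with $\H^d(Z_k)\le\e$. Then there are a deformation $\Psi$ in $\Omega$ and a compact neighborhood $N\subset\Omega$ of $X$ such that
\[ \H^d(\Psi(N\cup Z_k))\le\H^d(X)+C_1\e\quad\mbox{for infinitely many }k,\]
where $C_1$ depends only on $n$ and $d$.
\end{pro}

\begin{proof}
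In this proof $C$ denotes constants that depend only on $n$ and $d$. There are disjoint compact sets $X_1,\dots,X_m\subset X$ and orthonormal bases $e_1,\dots,e_m$ such that
\be \H^d\Big(X\bs\bigcup_iX_i\Big)\le\e,\qquad\sum_i\Theta_{e_i}(X_i)\le\H^d(X)+\e.\label{eq:pieces}\ee
To see this, split $X$ into a purely unrectifiable and a rectifiable Borel part. On the first, $\Theta_e$ vanishes for almost every basis $e$, by the Besicovitch--Federer projection theorem \cite[3.3.13]{Fe}. Up to a null set, the second is a countable disjoint union of Borel subsets of $C^1$ submanifolds \cite[3.2.29]{Fe}. Given $\lambda>1$, subdivide them until the tangent planes of each piece $A$ are close to a single plane, and take a basis $e$ whose first $d$ vectors span that plane. The area formula then gives $\Theta_e(A)\le\lambda\H^d(A)$. We obtain \eqref{eq:pieces} by keeping large compact subsets of finitely many pieces.

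Choose disjoint open sets $V_i$ with $X_i\subset V_i\subset\Omega$. Let $V=\bigcup_iV_i$, and let $V'$ be open with $\bigcup_iX_i\subset V'\Subset V$. Then $X$ is the union of the compact sets $X_0=X\bs V'$ and $X'=X\cap\overline{V'}$, and $\H^d(X_0)\le\e$.

We first crush a neighborhood of $X_0$. Apply Lemma \ref{lem:ff} in $\Omega_0=\Omega\bs\bigcup_{i\ge1}X_i$ to $X_0$ and the sets $(Z_k\cup X)\cap\Omega_0$, whose measures are at most $2\e$. Use any basis, and take $\eta$ less than $\e$ and less than ${\rm dist}(X',\R^n\bs V)$. By \eqref{eq:theta}, we get $\varphi_0$ and $N_0$ such that, along a subsequence,
\[ \H^d(\varphi_0(N_0))+\H^d\big(\varphi_0((Z_k\cup X)\cap\Omega_0)\big)\le C\e.\]
Since $\varphi_0$ is the identity outside $\Omega_0$, the sets $Z_k'=\varphi_0(N_0\cup Z_k)$ satisfy $\H^d(Z_k')\le C\e$. The set $\varphi_0(X')$ is contained in $V$, so it is the union of the compact sets $X_i'=\varphi_0(X')\cap V_i$. Moreover $X_i'\bs X_i\subset\varphi_0(X\cap\Omega_0)$. So \eqref{eq:theta} and \eqref{eq:pieces} give
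\[ \sum_{i=1}^m\Theta_{e_i}(X_i')\le\H^d(X)+C\e.\]

Pass to a subsequence along which each $\H^d(Z_k'\cap V_i)$ has a limit $b_i$. Then $\sum_ib_i\le C\e$. For $i=1,\dots,m$ in turn, apply Lemma \ref{lem:ff} in $V_i$ to $X_i'$, $e_i$ and the sets $Z_k'\cap V_i$, and extract a further subsequence. We get deformations $\varphi_i$ in $V_i$ and compact neighborhoods $N_i\subset V_i$ of $X_i'$ such that, along the last subsequence,
\[ \H^d(\varphi_i(N_i))+\H^d(\varphi_i(Z_k'\cap V_i))\le\Theta_{e_i}(X_i')+C_0b_i+\e/m .\]
Set $\Psi=\varphi_m\circ\dots\circ\varphi_1\circ\varphi_0$ and $N=N_0\cup\varphi_0^{-1}(N_1\cup\dots\cup N_m)$. Then $N$ is a compact neighborhood of $X$ in $\Omega$, and
\[ \Psi(N\cup Z_k)\subset(Z_k'\bs V)\cup\bigcup_{i=1}^m\big[\varphi_i(N_i)\cup\varphi_i(Z_k'\cap V_i)\big].\]
Adding the estimates proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
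We saw after Theorem \ref{thm:david} that $E$ is reduced and has locally finite measure. Let $F$ be a $G$-competitor for $E$ in $B=B(x,r)\Subset U$. We must prove \eqref{eq:am}, and we may suppose that its right-hand side is finite. Fix a subsequence along which $\H^d|_{E_k}$ converges weakly in $U$ to a Radon measure $\mu$.

Choose $t>r$ such that $D=\overline B(x,t)\subset U$ and
\be \mu(\partial D)=0,\qquad E\cap\partial D\mbox{ is finite if }d=1.\label{eq:D}\ee
Almost every $t$ close to $r$ will do, by \cite[2.10.11]{Fe}. Given $\e>0$, choose $t'\in(t,t+\e)$ such that $B'=B(x,t')\Subset U$ and $\mu(\overline{B'}\bs D^\circ)<\e$. For large $k$ in our subsequence, the set $Z_k=E_k\cap B'\bs D^\circ$ has measure at most $\e$.

Apply Proposition \ref{pro:crush} to these sets, with $\Omega=B'$ and $X=F\cap D$. With the resulting $\Psi$ and $N$, define
\be F_k'=N\cup(E_k\bs D^\circ),\qquad F_k=\Psi(F_k').\label{eq:Fk}\ee
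Then $F_k\cap B'=\Psi(N\cup Z_k)$. We prove in Section 4 that for all large $k$, $F_k$ is a $G_k$-competitor for $E_k$ in $B'$, relative to the domain $U_k$. Granting this, for infinitely many $k$ we have
\[ \H^d(E_k\cap B')\le\H^d(F_k\cap B')+h_k(t')t'^d\le\H^d(F\cap D)+C_1\e+h_k(t')t'^d .\]
By \eqref{eq:lsc},
\[\H^d(E\cap D)\le\H^d(E\cap B')\le\H^d(F\cap D)+C_1\e+h(t')t'^d.\]
The sets $E$ and $F$ agree in $D\bs B$, where they have finite measure. Hence
\[\H^d(E\cap B)\le\H^d(F\cap B)+C_1\e+h(t')t'^d.\]
We let $\e$ tend to $0$, then $t$ tend to $r$, and obtain \eqref{eq:am}.
\end{proof}

\section{$F_k$ is a topological competitor for $E_k$}

We keep the notation of the last proof. By Lemma \ref{lem:def}, $F_k$ is a $G_k$-competitor for $F_k'$ in $B'$. So Theorem \ref{thm:main} will follow from the next statement.

\begin{pro}\label{pro:top}
In each of the three cases of Theorem \ref{thm:main}, the set $F_k'$ is a $G_k$-competitor for $E_k$ in $B'$ for all large $k$.
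\end{pro}

We need two lemmas. For an open set $O$, let $C_j(O)$ be its group of integral singular $j$-chains, and set
\[ A(O)=C_q(O)/\partial C_{q+1}(O).\]
This group contains $H_q(O;\Z)$. The quotient is isomorphic to $\partial C_q(O)$, and hence is free.

\begin{lem}\label{lem:alg}
Let $O\subset\R^n$ be open, $z\in C_q(O)$ and $m\ge0$. Suppose that $z\otimes g$ is a boundary in $O$ for every $g\in G[m]$. Suppose also that one of the following holds:

{\rm(a)} $G$ is admissible;

{\rm(b)} the class of $z$ lies in a finitely generated subgroup $A'$ of $A(O)$ such that $A(O)/A'$ is torsion-free.

\noindent Then there is a compact set $Y\subset O$ in which all the $z\otimes g$, $g\in G[m]$, are boundaries.
\end{lem}

\begin{proof}
For a finite set $\Lambda$ of singular $(q+1)$-simplices of $O$, let $A_\Lambda$ be the quotient of $C_q(O)$ by the subgroup generated by their boundaries. Set
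\[ S_\Lambda=\{g\in G:\ z\otimes g=0\mbox{ in }A_\Lambda\otimes G\}.\]
Thus $g\in S_\Lambda$ exactly when $z\otimes g$ bounds a $G$-chain made of simplices of $\Lambda$. The subgroups $S_\Lambda$ increase with $\Lambda$, and their union contains $G[m]$. It suffices to find one that contains $G[m]$.

The group $A_\Lambda$ is the direct sum of a finitely generated group and a free group. So we can write $A_\Lambda=\bigoplus_i\Z/n_i\Z$, where each $n_i$ is $0$ or a prime power. If the integers $a_i$ represent the coordinates of $z$, then
\be S_\Lambda=\{g\in G:\ a_ig\in n_iG\mbox{ for all }i\}.\label{eq:S}\ee
(These are positive primitive subgroups in the sense of the model theory of modules \cite{Pr}. We use no result of that theory.)

\emph{Step 1: $m\ge1$, and $G$ is arbitrary.} Since $G[m]$ is the sum of finitely many primary parts, we may take $m=p^s$ with $p$ prime. Let $g\in G[p^s]$. The $i$-th condition in \eqref{eq:S} is void if $p^s$ divides $a_i$, or if $n_i$ is a power of another prime. Otherwise, let $p^j$ be the largest power of $p$ that divides $a_i$. The elements $a_ig$ and $p^jg$ generate the same subgroup, so the condition reads $p^jg\in n_iG$. With the convention $p^\infty G=0$, we get
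\[ S_\Lambda\cap G[p^s]=\{g\in G[p^s]:\ p^jg\in p^{v_j}G\mbox{ for }0\le j<s\}\]
for some vector $v=v(\Lambda)\in\{0,1,\dots,\infty\}^s$.

If no $S_\Lambda$ contains $G[p^s]$, there is a sequence $\Lambda_1\subset\Lambda_2\subset\cdots$ along which $S_\Lambda\cap G[p^s]$ increases strictly. Every sequence in a well-ordered set has a nondecreasing subsequence. So along a subsequence all the coordinates of $v(\Lambda)$ are nondecreasing, and then the groups $S_\Lambda\cap G[p^s]$ are nonincreasing. This is a contradiction.

\emph{Step 2: $m=0$, and {\rm(a)} holds.} If $G=\tor$, then by (A1) we are in the situation of Step 1. Otherwise take $g_0$ of infinite order, and $\Lambda_0$ with $g_0\in S_{\Lambda_0}$. In \eqref{eq:S} for $\Lambda_0$, we must have $a_i=0$ whenever $n_i=0$. Hence $z$ has finite order $\nu$ in $A_{\Lambda_0}$. For each prime $p$ dividing $\nu$ we choose a finite set $\Lambda_p$ as follows.

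(i) If $G/\tor$ is not $p$-divisible, take $g_p\in G$ whose class is not in $p(G/\tor)$, and $\Lambda_p$ with $g_p\in S_{\Lambda_p}$.

(ii) Otherwise take $l$ as in (A2), and use Step 1 to find $\Lambda_p$ with $G[p^l]\subset S_{\Lambda_p}$.

Let $\Lambda$ be the union of $\Lambda_0$ and these $\Lambda_p$. Since $\nu z=0$ in $A_\Lambda$, the only conditions in \eqref{eq:S} that may be nontrivial are those with $n_i=p^v$ and $p\mid\nu$. In case (i) we have $a_ig_p\in p^vG$. As $G/\tor$ is torsion-free and the class of $g_p$ is not a multiple of $p$, this forces $p^v\mid a_i$, and the condition is void. In case (ii) we have $p^lG=p^{l+v}G$, hence $G=G[p^l]+p^vG$. The condition $a_ig\in p^vG$ holds on both summands, so it holds on $G$. Therefore $S_\Lambda=G$.

\emph{Step 3: {\rm(b)} holds.} Let $z=z_1,\dots,z_r$ be chains whose classes generate $A'$. The relations between these classes form a finitely generated subgroup of $\Z^r$, so they all hold in $A_\Lambda$ for some $\Lambda$. This gives a homomorphism $A'\to A_\Lambda$ that sends the class of $z$ to the class of $z$. Since $A(O)/A'$ is torsion-free, the map $A'\otimes G\to A(O)\otimes G$ is injective. So for $g\in G[m]$, the element $z\otimes g$ vanishes in $A'\otimes G$, and hence in $A_\Lambda\otimes G$.
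\end{proof}

\begin{lem}\label{lem:b}
In case $2^\circ$ of Theorem \ref{thm:main}, condition {\rm(b)} holds for $O=U\bs E$ and every integral $q$-chain $z$ in $\partial D\bs E$.
\end{lem}

\begin{proof}
The group $A(O)$ is the direct sum of $H_q(O;\Z)$ and a free group. If $H_q(O;\Z)$ is finitely generated, or free (as it is when $d=n-1$), then (b) is clear.

Suppose that $d=1$ and $n\ge3$. Consider the open sets $O_1=O\cup D^\circ$ and $O_2=O\cup(S^n\bs D)$. Their intersection is $O$. By \eqref{eq:D}, their union is the complement of a finite set in $S^n$. In the exact sequence of integral homology groups
\[ H_{q+1}(O_1\cup O_2)\to H_q(O)\to H_q(O_1)\oplus H_q(O_2),\]
the first group is thus finitely generated. The last one is torsion-free, because $H_q(O_i)\cong\cH^1(S^n\bs O_i;\Z)$. So the kernel $P$ of the second map is finitely generated, and $H_q(O)/P$ is torsion-free. Then $A(O)/P$ is torsion-free too.

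If $z$ is a cycle, it bounds in $O_1$ and in $O_2$, as one sees by taking cones with vertex at the center of $D$ and at $\infty$. So its class is in $P$, and we take $A'=P$.

If $\partial z\ne0$, let $A'$ consist of the elements of $A(O)$ that have a nonzero multiple in $P+\Z z$. Then $A(O)/A'$ is torsion-free, and $A'/P$ is torsion-free of rank one. The map $\partial$ from $A'/P$ to the free group $\partial C_q(O)$ is nonzero, hence injective. So $A'/P$ is cyclic and $A'$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:top}]
The compact sets $D\bs N^\circ$ and $F\cap D$ are disjoint. Take a triangulation of $D$ so fine that no simplex meets both. Let $L$ be the union of the closed simplices that meet $D\bs N^\circ$, and let $K=L\cap\partial D$. Then $(L,K)$ is a pair of finite complexes, independent of $k$, and
\be D\bs N\subset L\subset U\bs F,\qquad K\subset\partial D\bs E\subset U\bs(B\cup E).\label{eq:LK}\ee

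Put the boundary map from relative $(q+1)$-chains to relative $q$-chains of $(L,K)$ in Smith normal form. We get integral $(q+1)$-chains $c_1,\dots,c_s$ of $L$ and integers $m_i\ge0$ such that, for any abelian group $G'$, the relative cycles with coefficients in $G'$ are exactly the sums $\sum_ic_i\otimes g_i$ with $g_i\in G'[m_i]$. Let $z_i$ be the part of $\partial c_i$ made of simplices of $K$. Then $\partial(c_i\otimes g)=z_i\otimes g$ for $g\in G'[m_i]$. By the exact sequence of the pair,
\be \ker\big(H_q(K;G')\to H_q(L;G')\big)\mbox{ is generated by the }z_i\otimes g,\ g\in G'[m_i].\label{eq:ker}\ee
Since $F$ is a $G$-competitor for $E$ in $B$, \eqref{eq:LK} shows that $z_i\otimes g$ bounds in $U\bs E$ for all $i$ and all $g\in G[m_i]$. We claim that for $k$ large,
\be z_i\otimes g\mbox{ bounds in }U_k\bs E_k\mbox{ for all }i\mbox{ and all }g\in G_k[m_i].\label{eq:claim}\ee

In cases $1^\circ$ and $2^\circ$, Lemmas \ref{lem:alg} and \ref{lem:b} give a compact subset of $U\bs E$ in which all these cycles bound. It lies in $U_k\bs E_k$ for $k$ large.

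In case $3^\circ$, suppose that the claim fails. Then there are $i$ and elements $g_k\in G_k[m_i]$ such that $z_i\otimes g_k$ does not bound in $U_k\bs E_k$ for infinitely many $k$. The sequence $(g_k)$ defines an element $g\in G[m_i]$. Hence $z_i\otimes g=\partial\sum_j\tau_j\otimes g^j$ for finitely many singular simplices $\tau_j$ of $U\bs E$ and some $g^j\in G$. Represent each $g^j$ by a sequence $(g^j_k)$. The last identity is a finite system of linear equations with integer coefficients, so $z_i\otimes g_k=\partial\sum_j\tau_j\otimes g_k^j$ for all large $k$. But the $\tau_j$ lie in $U_k\bs E_k$ for $k$ large. This contradiction proves \eqref{eq:claim}.

Now fix $k$ so large that \eqref{eq:claim} holds, $B'\Subset U_k$ and $K\cap E_k=\emptyset$. By \eqref{eq:Fk}, $F_k'\bs B'=E_k\bs B'$. The open set $O_k=U_k\bs F_k'$ satisfies
\[ O_k\cap D\subset L,\qquad O_k\cap\partial D\subset K,\qquad O_k\bs D^\circ\subset U_k\bs E_k .\]
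Let $\sigma$ be a $q$-cycle in $U_k\bs(B'\cup E_k)$, with coefficients in $G_k$, that bounds in $O_k$. By the Mayer--Vietoris sequence
\[ H_q(O_k\cap\partial D)\to H_q(O_k\cap D)\oplus H_q(O_k\bs D^\circ)\to H_q(O_k),\]
there is a cycle $\sigma_0$ in $O_k\cap\partial D$ that bounds in $O_k\cap D$ and is homologous to $\sigma$ in $O_k\bs D^\circ$. In particular $\sigma_0$ lies in $K$ and bounds in $L$. By \eqref{eq:ker} and \eqref{eq:claim} it bounds in $U_k\bs E_k$, and therefore so does $\sigma$. This proves Proposition \ref{pro:top}, and with it Theorem \ref{thm:main}.
\end{proof}

\section{The condition on the group is necessary}

\begin{thm}\label{thm:counter}
Let $2\le d\le n-2$, let $U$ be the open unit ball of $\R^n$, and suppose that $G$ is not admissible. Then there are reduced $d$-dimensional $G$-topological minimal sets $E_k$ in $U$, with uniformly bounded measures, that converge in $U$ to a set which is not $G$-topologically minimal.
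\end{thm}

The proof occupies this section. We define integers $m_k$, their products $\nu_k=m_1\cdots m_k$, and subgroups $M_k\subset G$, for $k\ge1$, according to two cases.

\emph{Case I: {\rm(A1)} fails.} Set $m_k=k+1$ and $M_k=0$.

\emph{Case II: {\rm(A2)} fails for a prime $p$.} Set $m_k=p$ and $M_k=p^kG$.

\noindent If both fail, choose either case. In both cases,
\be (\nu_k/\nu_1)\,G\not\subset M_k\quad\mbox{for all }k\ge1.\label{eq:nontriv}\ee
We also fix $\kappa>0$ smaller than the measure of a ball of radius $1/2$ in $\R^d$.

\subsection{The boundaries}

We start from the classical construction of a solenoid in $S^3\subset\C^2$. Let $c_0(\zeta)=(\zeta,0)$ for $\zeta\in S^1$, and $T_0=\{w\in S^3:|w_2|\le1/2\}$. Suppose that we have a smooth embedding $c_{k-1}:S^1\to S^3$ with a closed tubular neighborhood $T_{k-1}$. Identify $T_{k-1}$ with the product of $S^1$ and the closed unit disc, so that $c_{k-1}(\zeta)=(\zeta,0)$. In these coordinates set $c_k(\zeta)=(\zeta^{m_k},t_k\zeta)$, with $t_k>0$ small. Let $T_k\subset T_{k-1}$ be a thin closed tubular neighborhood of this embedded curve.

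Write $\R^d=\C\times\R^{d-2}$ and $\R^n=\C^2\times\R^{d-2}\times\R^{n-d-2}$. The points of $S^{d-1}$ have the form $(s\zeta,y)$, with $\zeta\in S^1$, $s\ge0$ and $s^2+|y|^2=1$. Set
\[ f_k(s\zeta,y)=(sc_k(\zeta),y,0),\qquad\tau_k(s\zeta,y)=(s\zeta^{m_k},y),\qquad\Gamma_k=f_k(S^{d-1}),\]
\[ W_k=\{(sw,y,0):w\in T_k,\ s\ge0,\ s^2+|y|^2=1\},\qquad\Sigma=\bigcap_kW_k .\]
Then $f_k$ is a Lipschitz embedding of $S^{d-1}$ in $\partial U$, and $\tau_k:S^{d-1}\to S^{d-1}$ has degree $m_k$. The compact sets $W_k\subset\partial U$ decrease, $W_k$ deformation retracts onto $\Gamma_k$, and $f_k$ is homotopic to $f_{k-1}\circ\tau_k$ in $W_{k-1}$.

Let $R_k$ be the union of the segments $[f_k(x),f_{k-1}(\tau_k(x))]$, $x\in S^{d-1}$. When $t_k\to0$, the map $f_k$ tends uniformly to $f_{k-1}\circ\tau_k$ with bounded Lipschitz constant, so $\H^d(R_k)\to0$ by the area formula. We choose $t_k$ such that
\be \H^d(R_k)\le2^{-k}\kappa.\label{eq:R}\ee
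Since $\H^d(\Gamma_k)=0$, we can then take $T_k$ so thin that $W_k$ is covered by balls whose radii satisfy $\sum r_i^d\le2^{-k}$. Thus $\H^d(\Sigma)=0$.

Let $\omega_k$ be the generator of $\cH^{d-1}(W_k;\Z)$ for which $f_k^*\omega_k$ is the orientation class of $S^{d-1}$. Then
\be \omega_{k-1}|_{W_k}=m_k\omega_k.\label{eq:omega}\ee
For an integral class $\omega$ and $g\in G$, let $\omega g$ be the image of $\omega$ under the change of coefficients $1\mapsto g$. The map $g\mapsto\omega_kg$ identifies $G$ with $\cH^{d-1}(W_k;G)$, and with $\cH^{d-1}(\Gamma_k;G)$.

\subsection{The minimal sets}

Let ${\cal F}_k$ be the class of compact sets $X\supset\Gamma_k$ such that the restriction map
\[\cH^{d-1}(X;G)\to\cH^{d-1}(\Gamma_k;G)=G\]
takes its values in $M_k$. This is a cohomological spanning condition of the kind studied in \cite{HP}. By Alexander duality it says that
\be \mbox{every $(n-d)$-cycle in $\R^n\bs X$ has its class in }M_k\subset H_{n-d}(\R^n\bs\Gamma_k;G).\label{eq:link}\ee

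The class ${\cal F}_k$ contains sets of controlled measure. In Case II take $X=R_1\cup\dots\cup R_k$. In Case I add to this the flat $d$-disc $\Delta$ bounded by $\Gamma_0$. For $\alpha\in\cH^{d-1}(X;G)$ and $j\le k$, the homotopy along the segments of $R_j$ gives $f_j^*\alpha=m_jf_{j-1}^*\alpha$. So $f_k^*\alpha=\nu_kf_0^*\alpha$. This lies in $p^kG$ in Case II. It vanishes in Case I, where $f_0$ is null-homotopic in $X$. Hence $X\in{\cal F}_k$.

We use the following existence theorem, due to Reifenberg \cite{Re} for compact groups and to Fang \cite{Fa} in general. \emph{Let $\Gamma\subset\R^n$ be compact, $G'$ an abelian group, and $L$ a subgroup of the \v Cech homology group $\cH_{d-1}(\Gamma;G')$. Among the compact sets $X\supset\Gamma$ such that $L$ is mapped to $0$ in $\cH_{d-1}(X;G')$, there is one that minimizes $\H^d(X\bs\Gamma)$.}

Take $\Gamma=\Gamma_k$ and $G'={\rm Hom}(G,\R/\Z)$. For compact $X$ there is a natural isomorphism
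\[\cH_{d-1}(X;G')\cong{\rm Hom}(\cH^{d-1}(X;G),\R/\Z).\]
Indeed, this holds for finite complexes because ${\rm Hom}(\cdot,\R/\Z)$ is exact, and it passes to the limit over nerves. Let $L$ be the annihilator of $M_k$. Since characters separate the points of $G/M_k$, the sets in the existence theorem are exactly those of ${\cal F}_k$. So some $X_k\in{\cal F}_k$ minimizes $\H^d$ in ${\cal F}_k$. By \eqref{eq:R},
\be \H^d(X_k)\le\kappa+\H^d(\Delta)\mbox{ in Case I},\qquad\H^d(X_k)\le\kappa\mbox{ in Case II}.\label{eq:bound}\ee

We make two normalizations. The class ${\cal F}_k$ is stable under continuous maps that fix $\Gamma_k$ pointwise. Using the nearest point projection, we may thus suppose that $X_k$ lies in the convex hull ${\rm conv}\,\Gamma_k$. Then $X_k\cap\partial U=\Gamma_k$. Next, let $X_k^*$ be the support of $\H^d|_{X_k}$. Any $(n-d)$-cycle in $\R^n\bs(X_k^*\cup\Gamma_k)$ is homologous there to a polyhedral one. Almost every small translate of the latter misses the $\H^d$-null set $X_k\bs X_k^*$, as one sees by projecting along each of its simplices. By \eqref{eq:link}, $X_k^*\cup\Gamma_k\in{\cal F}_k$. So we may suppose that
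\[ X_k=E_k\cup\Gamma_k,\quad\mbox{where }E_k=X_k\cap U\mbox{ is reduced.}\]

\begin{lem}
The set $E_k$ is $G$-topologically minimal in $U$.
\end{lem}

\begin{proof}
Let $F$ be a $G$-competitor for $E_k$ in $B\Subset U$. It is enough to show that the compact set $F\cup\Gamma_k$ satisfies \eqref{eq:link}. Take a closed ball $D\subset U$ with $\overline B\subset D^\circ$, and an $(n-d)$-cycle $\gamma$ in $\R^n\bs(F\cup\Gamma_k)$. Cutting along $\partial D$, we may write $\gamma=\gamma_1+\gamma_2$, where $\gamma_1$ is a chain in $D\bs F$ and $\gamma_2$ is a chain in $\R^n\bs(D^\circ\cup X_k)$.

The cycle $\partial\gamma_1$ lies in $\partial D\bs E_k$ and bounds in $U\bs F$. Hence it bounds a chain $\gamma_1'$ in $U\bs E_k$. Now $\gamma_1'+\gamma_2$ is a cycle in $\R^n\bs X_k$, so its class lies in $M_k$. It differs from $\gamma$ by the cycle $\gamma_1'-\gamma_1$, which bounds in the ball $U\subset\R^n\bs\Gamma_k$. So the class of $\gamma$ lies in $M_k$.
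\end{proof}

\subsection{The limit is not minimal}

Pass to a subsequence along which $X_k$ converges in Hausdorff distance to a compact set $X_\infty\subset\overline U$. Then $E_k$ converges in $U$ to $E=X_\infty\cap U$. For every $j$ we have $X_\infty\subset{\rm conv}\,W_j$, and ${\rm conv}\,W_j\cap\partial U=W_j$. So $X_\infty\cap\partial U\subset\Sigma$, and $X=E\cup\Sigma$ is compact.

Let us check that $E\ne\emptyset$. The class $\omega_1$ extends to an open neighborhood $O$ of $W_1$. If $X_k$ were contained in $O$, then for each $g\in G$ the class $\omega_1g$ would be defined on $X_k$. By \eqref{eq:omega}, its restriction to $\Gamma_k$ is $(\nu_k/\nu_1)g$. Since $X_k\in{\cal F}_k$, this contradicts \eqref{eq:nontriv}. So every $X_k$ meets the compact set $({\rm conv}\,W_1)\bs O\subset U$, and so does $E$.

By Theorem \ref{thm:david} and the comment after it, $E$ is reduced and obeys the bounds \eqref{eq:bound}. Hence
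\be 0<\H^d(E)<\infty,\qquad\mbox{and }\H^d(X)\le\kappa\mbox{ in Case II}.\label{eq:E}\ee

\begin{lem}\label{lem:onto}
The restriction map $\cH^{d-1}(X;G)\to\cH^{d-1}(\Sigma;G)$ is onto. Consequently the map $\cH^d(X,\Sigma;G)\to\cH^d(X;G)$ is injective.
\end{lem}

\begin{proof}
By the continuity of \v Cech cohomology, each class on $\Sigma$ is the restriction of some $\omega_kg$. By \eqref{eq:omega}, on $\Sigma$ we have $\omega_kg=\omega_j((\nu_j/\nu_k)g)$ for $j\ge k$. In Case I the order of $g$ divides $\nu_j/\nu_k$ for $j$ large, so $\cH^{d-1}(\Sigma;G)=0$.

In Case II the group $G/\tor$ is $p$-divisible, and torsion elements of order prime to $p$ are multiples of $p^k$. So $g=p^kg'+g''$, where the order of $g''$ is a power of $p$. On $\Sigma$ we get $\omega_kg''=0$, and hence $\omega_kg=\omega_0g'$. It remains to extend $\omega_0|_\Sigma$ to $X$.

Let $\pi:\R^n\to\R^d$ be the projection $(w_1,w_2,y,y')\mapsto(w_1,y)$. Then $\pi\circ f_0$ is the identity of $S^{d-1}$, and $|\pi|>1/2$ on $W_0$. By \eqref{eq:E} and the choice of $\kappa$, there is a point $b\in\R^d\bs\pi(X)$ with $|b|<1/2$. Pull back the orientation class of $S^{d-1}$ by $(\pi-b)/|\pi-b|$. This gives a class on $X\cup W_0$ whose restriction to $W_0$ is $\omega_0$.

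The second assertion follows from the exact sequence of the pair $(X,\Sigma)$.
\end{proof}

We now exhibit a better competitor. By \eqref{eq:E}, there is a closed ball $D\subset U$ centered at the origin such that
\be \H^d(E\bs D^\circ)<\H^d(E\cap D).\label{eq:gain}\ee
Let $B$ be an open ball with $D\subset B\Subset U$. Let $\rho:\R^n\bs D^\circ\to\partial D$ be the radial projection, which is $1$-Lipschitz. Set
\[ P=\rho(X\bs D^\circ),\qquad F=(E\bs D^\circ)\cup P,\qquad X'=F\cup\Sigma,\qquad Z=X\cup D=X'\cup D .\]
The set $F$ is closed in $U$, it agrees with $E$ outside $D$, and $F\cap D=P$. Since $\H^d(\Sigma)=0$, we have $\H^d(P)\le\H^d(E\bs D^\circ)$. So \eqref{eq:gain} gives $\H^d(F\cap B)<\H^d(E\cap B)$.

It remains to see that $F$ is a $G$-competitor for $E$ in $B$. All coefficients are now in $G$. The map $\rho$ retracts $X'$ onto $X'\cap D=P$. Hence the first arrow of the Mayer--Vietoris sequence
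\[ \cH^{d-1}(X')\oplus\cH^{d-1}(D)\to\cH^{d-1}(P)\to\cH^d(Z)\to\cH^d(X')\oplus\cH^d(D)\]
is onto, and $\cH^d(Z)\to\cH^d(X')$ is injective. Let $\alpha\in\cH^d(Z,\Sigma)$ restrict to $0$ in $\cH^d(X',\Sigma)$. Its image in $\cH^d(Z)$ is then zero, and so is its image in $\cH^d(X)$. By Lemma \ref{lem:onto}, $\alpha$ restricts to $0$ in $\cH^d(X,\Sigma)$.

Alexander duality in the $n$-sphere $\overline U/\partial U$ identifies $\cH^d(Z,\Sigma)$, $\cH^d(X',\Sigma)$ and $\cH^d(X,\Sigma)$ with $H_q(U\bs(D\cup E))$, $H_q(U\bs F)$ and $H_q(U\bs E)$ respectively, compatibly with inclusions. So every $q$-cycle in $U\bs(D\cup E)$ that bounds in $U\bs F$ bounds in $U\bs E$. Thus $F$ is a $G$-competitor for $E$ in $B$, and $E$ is not $G$-topologically minimal. This ends the proof of Theorem \ref{thm:counter}, and of Theorem \ref{thm:intro}.\qed

\section{Applications}

\subsection{Blow-up limits}

\begin{cor}
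Let $E$ be reduced and $(G,h)$-minimal in $U$, and let $x\in E$. Let $E_\infty$ be the limit in $\R^n$ of $r_k^{-1}(E-x)$, where $r_k\to0$.

$1^\circ$ If $G$ is admissible, or $d=1$, or $d=n-1$, then $E_\infty$ is $G$-topologically minimal in $\R^n$.

$2^\circ$ If $h=0$, then $E_\infty$ is a cone. If in addition $d=2$, then $E_\infty$ is $G$-topologically minimal in $\R^n$ whatever the group $G$.
\end{cor}

\begin{proof}
The set $r_k^{-1}(E-x)$ is $(G,h_k)$-minimal in $U_k=r_k^{-1}(U-x)$, where $h_k(r)=h(r_kr)$ tends to $0$. So $1^\circ$ follows from Theorem \ref{thm:main}.

If $h=0$, then $E$ is Almgren minimal in a ball around $x$ by Lemma \ref{lem:def}, and $E_\infty$ is an Almgren minimal cone \cite[Proposition 7.31]{DJT}. When $d=2$, such a cone meets the unit sphere in finitely many arcs of great circles \cite[Proposition 14.1]{DJT}. So $\R^n\bs E_\infty$ has finitely generated homology, and case $2^\circ$ of Theorem \ref{thm:main} applies.
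\end{proof}

We do not know whether blow-up limits stay $G$-topologically minimal when $G$ is not admissible and $3\le d\le n-2$. The example of Section 5 does not decide this, since it relies on the behavior of the sets near $\partial U$.

\subsection{Change of coefficients in the limit}

\begin{cor}
Let $E_k$ be reduced $d$-dimensional sets in $U$ that converge to $E$.

$1^\circ$ If $E_k$ is $\Z/p_k\Z$-topologically minimal, where the primes $p_k$ tend to infinity, then $E$ is $\Q$-topologically minimal.

$2^\circ$ If all the $E_k$ are $G$-topologically minimal, where $G$ is any abelian group, then $E$ is $(G\oplus\Z)$-topologically minimal.
\end{cor}

\begin{proof}
Homology commutes with direct sums of coefficient groups. So a set is a competitor for a direct sum exactly when it is a competitor for each summand.

In $1^\circ$, the group $\prod_k(\Z/p_k\Z)\big/\bigoplus_k(\Z/p_k\Z)$ is a nonzero vector space over $\Q$. It therefore has the same competitors as $\Q$, and we apply case $3^\circ$ of Theorem \ref{thm:main}.

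In $2^\circ$, the sets $E_k$ are $(G\oplus\Z)$-topologically minimal, and $G\oplus\Z$ is admissible. We apply case $1^\circ$ of Theorem \ref{thm:main}.
\end{proof}

\end{document}
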